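\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ero}{{\cal E}}
\newcommand{\Ab}{{\rm Ab}}
\newcommand{\aB}{{\rm aB}}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\ibf}{\mathbf{i}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\la}{\lambda}
\newcommand{\eqd}{\overset{\rm d}{=}}

\begin{document}

\title{An elementary proof of the sharp threshold\\ for a min-max random game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider a two-player game whose outcome records every move of one player,
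but only how often the other player has used each of two moves. The winners of
the outcomes are chosen independently with a parameter $p$. Cardona-Tob\'on,
Sturm, and Swart proved that the probability of having a winning strategy has a
nontrivial sharp threshold in $p$. They used Toom's Peierls argument and the
influence inequality of Bourgain, Kahn, Kalai, Katznelson, and Linial. We give a
short proof that needs neither, and consists of two inductions on the number of
rounds. We also show that the two versions of the game are related by an exact
formula, and we improve the bounds on both critical values.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Main results}\label{S:main}

Alice and Bob play a game of $n$ rounds. In each round, first Alice and then Bob
chooses one of two moves, called $1$ and $2$. In the game $\Ab_n(p)$, the outcome
is the pair formed by the word of Alice's moves and the number of times Bob has
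chosen move~$2$. In the game $\aB_n(p)$, it is the word of Bob's moves that is
recorded, together with the number of times Alice has chosen move~$2$. Before
play starts, each outcome is independently declared a win for Bob with
probability $p$ and a win for Alice otherwise, and both players are told the
result. We write $P^\Ab_n(p)$ and $P^\aB_n(p)$ for the probability that Bob can
force a win.

These games were introduced by Cardona-Tob\'on, Sturm, and Swart \cite{CSS24} as
variants of a game of Pearl \cite{Pea80}, in which both words are recorded. Our
aim is to give a simple proof of their main result \cite[Thm~2]{CSS24}.

\begin{theorem}[Sharp threshold]\label{T:main}
For suitable $\pc^\Ab,\pc^\aB\in(0,1)$, the following limits hold as
$n\to\infty$:
\begin{equation}
\begin{aligned}
P^\Ab_n(p)&\longrightarrow\begin{cases}
0&\text{if and only if }p<\pc^\Ab,\\
1&\text{if }p>\pc^\Ab,\end{cases}\\[4pt]
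P^\aB_n(p)&\longrightarrow\begin{cases}
0&\text{if }p<\pc^\aB,\\
1&\text{if and only if }p>\pc^\aB.\end{cases}
\end{aligned}
\end{equation}
\end{theorem}

In \cite{CSS24} the two games are treated side by side. The next identity shows
that it is enough to treat one of them.

\begin{proposition}[Relation between the games]\label{P:rel}
For all $n\geq0$ and $p\in[0,1]$,
\begin{equation}\label{rel}
\big(1-P^\aB_n(p)\big)^2=P^\Ab_n\big((1-p)^2\big).
\end{equation}
\end{proposition}

It follows that $\pc^\aB=1-\sqrt{\pc^\Ab}$, in agreement with the estimates
$\pc^\Ab\approx0.71$ and $\pc^\aB\approx0.16$ found by simulation in
\cite{CSS24}. The proof of Theorem~\ref{T:main} also yields the following.

\begin{proposition}[Bounds on the critical values]\label{P:bounds}
We have $1/2\leq\pc^\Ab\leq5/6$ and
$1-\sqrt{5/6}\leq\pc^\aB\leq1-\sqrt{1/2}$.
\end{proposition}

The bound $1/2$ is from \cite[Prop.~3]{CSS24}. The other three replace the values
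$7/8$, $1/16$, and $\frac12(3-\sqrt5)$ given there.

Theorem~\ref{T:main} presents two difficulties. The first is to show that
$\pc^\Ab<1$. In \cite{CSS24} this is done by constructing and counting Toom
cycles \cite{Too80,SST22}. We instead bound the probability that given intervals
lie in different connected components of the set of Alice's winning positions.
The bound has two parameters, and a round of the game only changes their values.

The second difficulty is sharpness, for which \cite{CSS24} appeals to the
inequality of Bourgain, Kahn, Kalai, Katznelson, and Linial \cite{BK+92}. We
instead show that the ratio of total influence to variance tends to infinity by
distinguishing two cases. If the variance is small, the ratio is large by a
standard entropy estimate. If it is not, the symmetry between Alice's two first
moves improves the bound by a fixed factor. The only general tools we need are
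Russo's formula and the basic rules for Shannon entropy.

Although Theorem~\ref{T:main} does not require it, a small refinement of the
method gives an explicit rate.

\begin{proposition}[The critical window]\label{P:window}
For $P_n=P^\Ab_n$ and for $P_n=P^\aB_n$,
\begin{equation}\label{window}
P_n'(p)\geq\frac{n}{64}\,P_n(p)\big(1-P_n(p)\big)\qquad(n\geq1,\ 0<p<1).
\end{equation}
\end{proposition}

In other words, $\log(P_n/(1-P_n))$ has derivative at least $n/64$. Thus $P_n$
rises from $\varepsilon$ to $1-\varepsilon$ on an interval of length at most
$\frac{128}{n}\log\frac{1-\varepsilon}{\varepsilon}$, which recovers
\cite[Thm~14]{CSS24}.

Subsection~\ref{S:sets} rewrites the game as a recursion for random sets, and
Subsection~\ref{S:disc} places the arguments in the literature.
Theorem~\ref{T:main} and Propositions \ref{P:rel} and \ref{P:bounds} are proved
in Subsections \ref{S:rel}--\ref{S:final}, and Proposition~\ref{P:window} in
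Subsection~\ref{S:window}.

\subsection{Winning sets}\label{S:sets}

In the game $\Ab_n(p)$, think of Alice as writing a word $\ibf\in\{1,2\}^n$ and
of Bob as operating a counter, which in each round he either leaves alone or
raises by one. Assign winners independently, with parameter $p$, to all pairs
$(\ibf,j)\in\{1,2\}^n\times\Z$. Let $Z_n$ be the set of all $j\in\Z$ such that
Alice can force a win when the counter starts at $j$. The law of $Z_n$ is
translation invariant, and
\begin{equation}\label{PZ}
P^\Ab_n(p)=\P[0\notin Z_n].
\end{equation}
The set $Z_0$ contains each integer independently with probability $1-p$. Define
the \emph{erosion} of a set $Z\subset\Z$ by
\[
\Ero(Z):=\{j\in\Z:\ j\in Z\text{ and }j+1\in Z\}.
\]
Alice wins from $j$ precisely when she has a first move after which she wins
from both $j$ and $j+1$. Her two first moves lead to disjoint sets of outcomes,
so
\begin{equation}\label{rec}
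Z_{n+1}\eqd\Ero(Z_n)\cup\Ero(Z'_n).
\end{equation}
Here and below, a prime on a random set denotes an independent copy.

\subsection{Discussion and open problems}\label{S:disc}

In Pearl's game, and in variants with a random tree \cite{MS20} or with pay-outs
on the edges \cite{ARS26}, backward induction gives a recursion for the law of a
single real random variable. For the present games one has to follow a whole
random set. The recursion (\ref{rec}) is the column map of
\cite[Subsection~2.7]{CSS24} in different notation. From that paper we also take
the inequality (\ref{square}) below, its use to decide the ``only if'' part of
the theorem, the bound $\pc^\Ab\geq1/2$, and the plan of combining Russo's
formula with the symmetries of the tree. All steps are proved again here.

The estimate in Subsection~\ref{S:runs} is modelled on the van den Berg--Kesten
inequality \cite{BK85}, in that different components are charged as if they were
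independent. We do not use that inequality, since the product form of the bound
is part of the induction hypothesis. A second source of intuition is the
Derrida--Retaux model \cite{DR14}, in which, much as in (\ref{rec}), two
independent lengths are added and then shortened by one.

Lemma~\ref{L:ent} is a well-known form of the edge-isoperimetric inequality for
the cube, and we follow the entropy proof in \cite[Chapter~4]{BLM13}.
Lemma~\ref{L:halves} adds a square to the Efron--Stein inequality \cite{ES81} for
two variables. It can be read as a bound on the sum of the squared degrees of a
graph with given edge density, a problem solved exactly by Ahlswede and Katona
\cite{AK78}. That symmetry forces a sharp threshold is known in much greater
generality \cite{BK+92,FK96}. Our contribution on this point is the observation
that, for the symmetries of a binary tree, these two lemmas are enough.

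Two problems from \cite{CSS24} remain open. We do not determine the limit of
$P^\Ab_n(\pc^\Ab)$. We also say nothing about the game in which only the numbers
of moves of both players are recorded. Toom cycles give bounds for that game,
whereas both our inductions need a tree.

\section{Proofs}

\subsection{Comparison of the two games}\label{S:rel}

The two games alternate the same two operations, erosion and union, and differ
only in which comes first.

\begin{proof}[Proof of Proposition~\ref{P:rel}]
In the game $\aB_n(p)$, Alice operates the counter. Let $W_n$ be the set of its
initial values from which Bob can force a win, so that
$P^\aB_n(p)=\P[0\in W_n]$. Bob wins from $j$ precisely when he has a winning
reply at both $j$ and $j+1$. Hence $W_{n+1}\eqd\Ero(V_n)$, where
$V_n:=W_n\cup W'_n$, and therefore
\[
V_{n+1}\eqd\Ero(V_n)\cup\Ero(V'_n).
\]
This is the recursion (\ref{rec}). Since $V_0$ contains each integer
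independently with probability $1-(1-p)^2$, the set $V_n$ has the law of $Z_n$
with parameter $(1-p)^2$. Both sides of (\ref{rel}) are thus equal to
$\P[0\notin V_n]$.
\end{proof}

\subsection{Runs of the winning set}\label{S:runs}

Here we show that Bob wins with high probability when $p\geq5/6$. Intervals are
nonempty intervals of integers. A \emph{run} of a set $Z\subset\Z$ is a maximal
interval contained in $Z$. We say that $Z$ \emph{separates} the intervals
$I_1,\ldots,I_r$ if each of them lies in a run of $Z$ and no two lie in the same
run. For $a,\la\geq0$, we call a random set $Z$ \emph{$(a,\la)$-sparse} if
\begin{equation}\label{sparse}
\P\big[Z\text{ separates }I_1,\ldots,I_r\big]\leq\prod_{k=1}^r a\la^{|I_k|-1}
\end{equation}
for all $r\geq0$ and all disjoint finite intervals $I_1,\ldots,I_r$. Intervals
that are not disjoint are never separated, so (\ref{sparse}) then holds for them
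too.

\begin{lemma}[Erosions and unions]\label{L:sparse}
Let $Z^1$ and $Z^2$ be independent and $(a,\la)$-sparse. Then:
\begin{enumerate}
\item $\Ero(Z^1)$ is $(a\la,\la)$-sparse,
\item $Z^1\cup Z^2$ is $(2a,\la+a)$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Erosion turns each run into at most one run, by deleting its right endpoint.
So if $\Ero(Z^1)$ separates $I_1,\ldots,I_r$, then $Z^1$ separates the intervals
obtained by adding one point to the right of each $I_k$. In (\ref{sparse}), this
gives one more factor $\la$ per interval.

(ii) Fix disjoint finite intervals $I_1,\ldots,I_r$. Given a colouring of their
points with the colours $1$ and $2$, call a maximal monochromatic subinterval of
one of the $I_k$ a \emph{piece}. We claim that if $Z^1\cup Z^2$ separates
$I_1,\ldots,I_r$, then there is a colouring such that
\begin{equation}\label{colour}
Z^c\text{ separates the pieces of colour }c\qquad(c=1,2).
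\end{equation}
To find it, colour each $I_k$ from left to right. Start with a colour $c$ for
which the first point lies in $Z^c$, and switch colour only on reaching a point
that is missing from the set of the current colour. Such a point belongs to the
other set, so all pieces of colour $c$ lie in $Z^c$. Two of them in the same
$I_k$ have a point outside $Z^c$ between them. Two of them in different
intervals lie in different runs of $Z^1\cup Z^2$, and hence of $Z^c$. This proves
the claim.

For a fixed colouring, independence and (\ref{sparse}) bound the probability of
(\ref{colour}) by a product with a factor $a$ for each point that starts a piece
and a factor $\la$ for every other point. Now sum over all colourings. The first
point of $I_k$ has two possible colours and contributes $2a$. Every later point
either continues a piece or starts a new one, and contributes $\la+a$. The sum is
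therefore $\prod_k 2a(\la+a)^{|I_k|-1}$.
\end{proof}

\begin{proposition}[Bob wins for large $p$]\label{P:large}
If $p\geq5/6$, then $1-P^\Ab_n(p)\leq(2/3)^n$ for all $n\geq0$.
\end{proposition}

\begin{proof}
By independence, $Z_0$ is $(a_0,\la_0)$-sparse with $a_0=\la_0=1-p$. By
(\ref{rec}) and Lemma~\ref{L:sparse}, $Z_n$ is $(a_n,\la_n)$-sparse, where
\[
a_{n+1}=2a_n\la_n\quad\text{and}\quad\la_{n+1}=\la_n+a_n\la_n.
\]
If $\la_n+a_n\leq1/3$, then
$\la_{n+1}+a_{n+1}=\la_n+3\la_na_n\leq\la_n+a_n\leq1/3$. The hypothesis holds for
$n=0$, and hence for all $n$. In particular $a_{n+1}\leq\frac23a_n$. Taking the
single interval $\{0\}$ in (\ref{sparse}) gives
$\P[0\in Z_n]\leq a_n\leq(2/3)^n$.
\end{proof}

\subsection{Total influence on a tree}\label{S:infl}

We now turn to sharpness. Fix $0<p<1$. Every Boolean function
$f:\{0,1\}^N\to\{0,1\}$ will be evaluated at i.i.d.\ bits $X=(X_1,\ldots,X_N)$
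that equal one with probability $p$. We write
\[
h:=\E[f(X)]\quad\text{and}\quad v:=h(1-h)
\]
for its mean and variance. A coordinate $k$ is \emph{pivotal} if changing $X_k$
changes $f(X)$, an event that depends only on $(X_l)_{l\neq k}$. The \emph{total
influence} $I(f)$ is the expected number of pivotal coordinates. Russo's formula
\cite{Rus81} states that ${\rm d}h/{\rm d}p=I(f)$ when $f$ is nondecreasing.

Our first lemma is useful when $v$ is small. Logarithms are natural,
$0\log(1/0):=0$, and $S(t):=t\log\frac1t+(1-t)\log\frac1{1-t}$.

\begin{lemma}[Entropy bound]\label{L:ent}
Every Boolean function satisfies $I(f)\geq S(h)\geq v\log(1/v)$.
\end{lemma}

\begin{proof}
Let $H$ denote Shannon entropy and put $F:=f(X)$. By the chain rule, and since
conditioning reduces entropy,
\[
NS(p)-S(h)=H(X\,|\,F)\geq\sum_{k=1}^N H\big(X_k\,\big|\,F,(X_l)_{l\neq k}\big)
=S(p)\big(N-I(f)\big).
\]
The last equality holds because, given the other bits, $F$ reveals $X_k$ if $k$
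is pivotal and says nothing about it otherwise. Thus
$S(h)\leq S(p)I(f)\leq I(f)$. For the second inequality, bound the prefactors
$h$ and $1-h$ in $S(h)$ from below by $v$.
\end{proof}

The second lemma is useful when $v$ is not small.

\begin{lemma}[Two symmetric halves]\label{L:halves}
Let $f$ be a Boolean function of two independent blocks of bits $X$ and $Y$ of
the same size, with $f(x,y)=f(y,x)$ for all $x,y$. Put $g(y):=\E[f(X,y)]$ and
$w:=\E[g(Y)(1-g(Y))]$. Then $2w\geq v+v^2/4$.
\end{lemma}

\begin{proof}
Write $F:=f(X,Y)$, $G_1:=g(X)$, and $G_2:=g(Y)$. By symmetry, $G_1=\E[F|X]$ and
$G_2=\E[F|Y]$. These are i.i.d.\ with mean $h$, and
$\E[FG_i]=\E[G_i^2]=h-w$. Expanding the products, we find
\[
\E\big[F(1-G_1)(1-G_2)+(1-F)G_1G_2\big]=h-2(h-w)+h^2=2w-v.
\]
Whether $F$ is zero or one, the expression in square brackets is at least
$G_1(1-G_1)G_2(1-G_2)$, which has mean $w^2$. So $2w\geq v+w^2$. This implies
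$w\geq v/2$, and then $w^2\geq v^2/4$.
\end{proof}

Consider a Boolean function of bits indexed by $\{1,2\}^n\times J$, where $J$ is
a finite set. We call it \emph{tree-symmetric of depth $n$} if, for each word
$\ubf$ of length less than $n$, it is unchanged when the bits at $(\ubf1\wbf,j)$
and $(\ubf2\wbf,j)$ are exchanged simultaneously for all $\wbf$ and $j$. For
$n=0$ there is no condition. In either of our games, the indicator that Bob can
force a win is a nondecreasing function of the bits that mark his winning
outcomes. It is tree-symmetric of depth $n$, because the exchange only renames
the two moves available after the word $\ubf$ has been written.

Let $f$ be tree-symmetric of depth $n+1$, and split its bits into blocks $X$ and
$Y$ according to the first letter of the word. Then $f(x,y)=f(y,x)$, and for each
fixed $y$ the function $f(\,\cdot\,,y)$ is tree-symmetric of depth $n$, with mean
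$g(y)$. The two blocks contain the same expected number of pivotal coordinates,
so
\begin{equation}\label{split}
I(f)=2\,\E\big[I\big(f(\,\cdot\,,Y)\big)\big].
\end{equation}

\begin{proposition}[Growth of the total influence]\label{P:infl}
Let $K\geq1$ and $K_n:=\min\{K,(1+e^{-K}/4)^n\}$. If $f$ is tree-symmetric of
depth $n$, then $I(f)\geq K_nv$.
\end{proposition}

\begin{proof}
We use induction on $n$. Since $v\leq1/4$, Lemma~\ref{L:ent} gives $I(f)\geq v$,
which is the case $n=0$. Now let $f$ have depth $n+1$. If $v\leq e^{-K}$, then
Lemma~\ref{L:ent} gives $I(f)\geq Kv\geq K_{n+1}v$. If $v>e^{-K}$, then
(\ref{split}), the induction hypothesis, and Lemma~\ref{L:halves} give
\[
I(f)\geq2K_nw\geq K_n(1+v/4)\,v\geq K_{n+1}v.\qedhere
\]
\end{proof}

\subsection{Proof of the main results}\label{S:final}

\begin{proof}[Proof of Theorem~\ref{T:main} and Proposition~\ref{P:bounds}]
Write $P_n:=P^\Ab_n$. This is a polynomial in $p$, nondecreasing on $[0,1]$. By
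(\ref{PZ}), (\ref{rec}), and translation invariance,
\begin{equation}\label{square}
P_{n+1}(p)=\P\big[0\notin Z_n\text{ or }1\notin Z_n\big]^2\leq4P_n(p)^2.
\end{equation}
Thus $4P_{n+1}\leq(4P_n)^2$, so $P_n(p)\to0$ if and only if $P_m(p)<1/4$ for some
$m$. The set of such $p$ is open in $[0,1]$ and closed under decreasing $p$. It
does not contain $5/6$, by Proposition~\ref{P:large}. It does contain $[0,1/2)$:
Alice wins if for some word she wins all $n+1$ corresponding outcomes, whence
\[
P_n(p)\leq\big(1-(1-p)^{n+1}\big)^{2^n}\leq\exp\big(-2^n(1-p)^{n+1}\big).
\]
The set is therefore an interval $[0,\pc^\Ab)$ with $1/2\leq\pc^\Ab\leq5/6$, and
$P_n\geq1/4$ on $[\pc^\Ab,1]$ for all $n$.

Fix $p>\pc^\Ab$ and $K\geq1$, and take $n$ so large that $K_n=K$. By Russo's
formula and Proposition~\ref{P:infl},
\[
P_n'(q)\geq KP_n(q)\big(1-P_n(q)\big)\geq\tfrac14K\big(1-P_n(p)\big)
\qquad(\pc^\Ab<q<p).
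\]
Integration over $q$ yields $1\geq\frac14K(p-\pc^\Ab)(1-P_n(p))$. As $K$ is
arbitrary, $P_n(p)\to1$. This settles the game $\Ab_n(p)$.

Finally, set $\pc^\aB:=1-\sqrt{\pc^\Ab}$. By (\ref{rel}), $P^\aB_n(p)\to1$ if and
only if $(1-p)^2<\pc^\Ab$, that is, $p>\pc^\aB$. Likewise $P^\aB_n(p)\to0$ if
$(1-p)^2>\pc^\Ab$, that is, if $p<\pc^\aB$. The bounds on $\pc^\aB$ follow from
those on $\pc^\Ab$.
\end{proof}

\subsection{The size of the critical window}\label{S:window}

Nothing above depends on this subsection. To obtain a linear rate, we need a
version of Lemma~\ref{L:halves} for the entropy.

\begin{lemma}[Entropy of two symmetric halves]\label{L:halves2}
Under the assumptions of Lemma~\ref{L:halves}, we have
$2\,\E[S(g(Y))]\geq S(h)+v/64$.
\end{lemma}

\begin{proof}
The case $v=0$ is trivial, and we may replace $f$ by $1-f$, so assume
$0<h\leq1/2$. With $F,G_1,G_2$ as before, put
\[
\alpha:=\E[(1-F)G_1G_2]\quad\text{and}\quad\beta:=\E[F(1-G_1)(1-G_2)].
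\]
Using first that the $G_i$ are conditional expectations of $F$, and then that
$\log(1/t)\geq1-t$, we obtain
\begin{align*}
2\,\E[S(G_2)]-S(h)
&=\E\Big[F\log\frac{h}{G_1G_2}+(1-F)\log\frac{1-h}{(1-G_1)(1-G_2)}\Big]\\
&\geq\frac\alpha h+\frac\beta{1-h}\geq\frac\alpha h+\beta,
\end{align*}
where terms with prefactor zero are read as zero. Write $w=w_-+w_+$, where $w_-$
and $w_+$ are the contributions to $\E[G_1(1-G_1)]$ from the events
$\{G_1\leq\sqrt h\}$ and $\{G_1>\sqrt h\}$. Since $w\geq v/2\geq h/4$, one of
them is at least $h/8$.

When $G_1,G_2\leq\sqrt h$, both $G_1G_2/h$ and $(1-G_1)(1-G_2)$ are at least
$G_1(1-G_1)G_2(1-G_2)/h$. Hence $\alpha/h+\beta\geq w_-^2/h$. When
$G_1>\sqrt h$, we have $h\leq G_1/\sqrt2$ and so
\[
\E[F(1-G_2)\,|\,X]\geq\E[F-G_2\,|\,X]=G_1-h\geq G_1/4.
\]
Hence $\beta\geq w_+/4$. Whichever of $w_-$ and $w_+$ is at least $h/8$, we
conclude that $\alpha/h+\beta\geq h/64\geq v/64$.
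\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:window}]
By Russo's formula, it is enough to show that $I(f)\geq S(h)+nv/64$ whenever $f$
is tree-symmetric of depth $n$. For $n=0$ this is Lemma~\ref{L:ent}. If it holds
for depth $n$ and $f$ has depth $n+1$, then (\ref{split}) and Lemmas
\ref{L:halves} and \ref{L:halves2} give
\[
I(f)\geq2\,\E[S(g(Y))]+\frac{n}{64}\,2w\geq S(h)+\frac{n+1}{64}\,v.\qedhere
\]
\end{proof}

\end{document}
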